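\documentclass{scrartcl}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\EXP}{\mathbf{E}}
\newcommand{\PROB}{\mathbf{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\allowdisplaybreaks
\begin{document}

\begin{center}
{\LARGE \bfseries
A short proof of the universal consistency of
over-parametrized deep neural networks
trained by gradient descent\par}
\vspace{0.5cm}

Claude. Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\noindent
\textbf{Abstract}\\
A regression estimate is studied which trains all weights of a linear
combination of many deep logistic networks by gradient descent.
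Drews and Kohler showed that its expected $L_2$ error tends to zero
whenever the response variable has a finite second moment. A short and
self-contained proof of this theorem is given, under weaker conditions on
the network, the initialization and the stepsize. The main observation is
that a fixed positive fraction of the randomly initialized subnetworks
behave asymptotically like indicator functions of random halfspaces. Hence
a weighted average of the initial subnetworks approximates the regression
function, and no approximating network has to be constructed by hand.

\section{Introduction}
\label{se1}

A statistical analysis of a neural network trained by gradient descent has
to control optimization, approximation and generalization at the same time.
If the network has more weights than there are observations, a small
training error alone does not imply a small error on new data
(cf., e.g., Kohler and Krzy\.zak (2021)).

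We consider this problem in nonparametric regression. Let
$(X,Y)$, $(X_1,Y_1)$, $(X_2,Y_2)$, \dots\ be independent and identically
distributed with values in $\Rd \times \R$ and with $\EXP Y^2<\infty$. Put
$m(x)=\EXP\{Y|X=x\}$ and $R^*=\EXP|m(X)-Y|^2$. Every $f \in L_2(\PROB_X)$
satisfies
\begin{equation}
\label{risk}
\EXP |f(X)-Y|^2 = R^* + \int |f(x)-m(x)|^2 \, \PROB_X(dx),
\end{equation}
and the integral is called the $L_2$ error of $f$. An estimate $m_n$
computed from $(X_1,Y_1)$, \dots, $(X_n,Y_n)$ is universally consistent if
its expected $L_2$ error tends to zero for all such distributions
(cf., e.g., Stone (1977) and Gy\"orfi et al.\ (2002)).

Drews and Kohler (2022) established this property for an over-parametrized
linear combination of $K_n$ deep networks, trained by gradient descent on a
penalized empirical $L_2$ risk. Their proof consists of eight lemmas and a
main argument in nine steps. They construct subnetworks which approximate
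indicator functions of cubes even after a perturbation of the weights, shift
the grid of cubes to suit the design measure, and bound the probability that
all these subnetworks occur in the initialization. The iterates are then
compared with networks which depend on the data and change in every step.

Drews and Kohler (2023) treated the risk without penalty and gave a more
convenient optimization lemma, but their consistency theorem requires $X$ to
be bounded. Rates of convergence for related estimates were obtained by
Kohler and Krzy\.zak (2025), Kohler (2026) and Kohler, Krzy\.zak and
Molinero R\"omer (2026). These results assume a smooth regression function,
so they do not contain the theorem of Drews and Kohler (2022) either.

In this article we prove that theorem in full by a shorter argument. The
initial weights are drawn from intervals whose lengths tend to infinity, so
the neurons act asymptotically as threshold units. With a probability which
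does not depend on $n$, the upper layers of a subnetwork just pass on the
output of its first neuron, which tends to the indicator function of a
random halfspace. Since halfspaces determine a measure, a weighted average
of the initial subnetworks is close to $m$. This replaces the whole
construction based on cubes. It also shortens the rest of the proof: the
average is independent of the data, and its outer weights are of order
$1/K_n$, so it is hardly affected by the movement of the inner weights. One
comparison, at one step of gradient descent, is then enough.

The tools which we combine with this observation are known. The induction in
Lemma \ref{le2} is the standard descent argument, used in this context by
Braun et al.\ (2024). The gradient inequality for strongly convex functions
(cf.\ Polyak (1963)) is also applied to the outer weights by Drews and Kohler
(2022), and the return to the initial inner weights at a cost proportional
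to the norm of the outer weights comes from Lemma 1 in Drews and Kohler
(2023). Lemma \ref{le3} uses the duality argument of Cybenko (1989) and
Hornik (1991) and samples an integral representation as in Barron (1993) and
Rahimi and Recht (2008). Ji, Li and Telgarsky (2021) used such a sampled
network to prove consistency of shallow ReLU classifiers. The idea of
Lemma \ref{le4}, to measure the complexity of the networks by their
smoothness, is taken from Drews and Kohler (2022), who credit Li, Gu and Ding
(2021). We carry it out by the counting method of Kolmogorov and Tikhomirov
(1959). All these arguments are given in full. Beyond basic analysis and
probability we use only the uniqueness theorem for Fourier transforms and
Hoeffding's bound for the expected maximum of finitely many averages.

We write $\|\cdot\|$ for the Euclidean norm of a vector and the Frobenius
norm of a matrix, $\|\cdot\|_\infty$ for the supremum norm and $1_A$ for the
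indicator function of $A$. Truncation at height $\beta$ is denoted by
$T_\beta z=\max\{-\beta,\min\{\beta,z\}\}$. For a multi-index $\nu$,
$\partial^\nu$ is the corresponding partial derivative and $|\nu|$ is its
order. Powers of $\log n$ will rarely matter, so we write
\[
a_n \lesssim b_n
\quad \mbox{if} \quad
a_n \leq c \cdot (\log n)^c \cdot b_n \mbox{ for all } n \geq c.
\]
Here the constant $c$ does not depend on $n$, $x$, $y$, the weights or the
data. The same applies to the threshold implicit in the words ``for large
$n$''.

Section \ref{se2} recalls the estimate, Section \ref{se3} states the theorem,
and Section \ref{se4} contains its proof.

\section{Definition of the estimate}
\label{se2}

The following estimate is the one of Drews and Kohler (2022), written in a
notation which separates outer and inner weights. Fix arbitrary constants
$c_1,c_2,c_3,c_4>0$ and let $\sigma(z)=1/(1+e^{-z})$.

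A subnetwork of depth $L$ and width $r$ has a weight vector
$\theta=(\theta_{i,j}^{(l)}) \in \R^p$, where $p=r(d+1)+(L-1)r(r+1)$. We call
$l \in \{0,\dots,L-1\}$ the level of $\theta_{i,j}^{(l)}$. For $i=1,\dots,r$
its neurons compute
\begin{align}
\phi_i^{(1)}(x)
&=\sigma\Big(\sum_{j=1}^d \theta_{i,j}^{(0)} \cdot x^{(j)}
+\theta_{i,0}^{(0)}\Big),
\label{first}\\
\phi_i^{(l+1)}(x)
&=\sigma\Big(\sum_{j=1}^r \theta_{i,j}^{(l)} \cdot \phi_j^{(l)}(x)
+\theta_{i,0}^{(l)}\Big)
\qquad (l=1,\dots,L-1),
\label{upper}
\end{align}
and its output is $\phi_\theta(x)=\phi_1^{(L)}(x)$. The whole network has
outer weights $\ba=(a_1,\dots,a_{K_n})$ and inner weights
$\bv=(\theta_1,\dots,\theta_{K_n})$. With $\bw=(\ba,\bv)$ it is given by
\[
f_\bw(x)=\sum_{k=1}^{K_n} a_k \cdot \phi_{\theta_k}(x).
\]

At the start the outer weights are zero and the inner weights are
independent. Those of level $0$ are uniform on $[-n^\tau,n^\tau]$, and the
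others are uniform on $[-20d(\log n)^2,20d(\log n)^2]$. Equivalently,
\[
\ba^{(0)}=0
\quad \mbox{and} \quad
\bv^{(0)}=(S_nU_1,\dots,S_nU_{K_n}),
\]
where $U,U_1,U_2,\dots$ are uniform on $[-1,1]^p$, independent of each other
and of $(X,Y)$, $(X_1,Y_1)$, \dots, and where $S_n$ multiplies the components
of level $0$ by $n^\tau$ and all other components by $20d(\log n)^2$.

Put $\alpha_n=c_1 \log n$, $\beta_n=c_3 \log n$,
$Q_n=[-\alpha_n,\alpha_n]^d$ and
\[
F_n(\bw)=\frac{1}{n}\sum_{i=1}^n |f_\bw(X_i)-Y_i|^2 \cdot 1_{Q_n}(X_i)
+c_2 \cdot \|\ba\|^2.
\]
All weights $\bw^{(t)}=(\ba^{(t)},\bv^{(t)})$ are updated by
\[
\bw^{(t+1)}=\bw^{(t)}-\lambda_n \cdot \nabla F_n(\bw^{(t)})
\qquad (t=0,\dots,t_n-1),
\]
and the estimate is
\[
m_n(x)=\big(T_{\beta_n} f_{\bw^{(t_n)}}(x)\big) \cdot 1_{Q_n}(x).
\]

\section{Main result}
\label{se3}

We prove the theorem of Drews and Kohler in the following more general form.

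\begin{theorem}
\label{th1}
Let $L \geq 2$, $r \geq 1$ and $0<\tau<1/d$. Assume that $K_n \in \N$ and
$L_n>0$ satisfy
\begin{equation}
\label{cond}
n^\delta \leq K_n \leq n^\kappa
\quad \mbox{and} \quad
L_n \geq n^\delta \cdot K_n
\end{equation}
for some $\delta,\kappa>0$ and all large $n$. Then the estimate of
Section \ref{se2} with
\[
\lambda_n=\frac{1}{L_n}
\quad \mbox{and} \quad
t_n=\lceil c_4 \cdot L_n \cdot \log n \rceil
\]
satisfies
\[
\EXP \int |m_n(x)-m(x)|^2 \, \PROB_X(dx) \rightarrow 0
\quad (n \rightarrow \infty)
\]
whenever $\EXP Y^2<\infty$.
\end{theorem}

\noindent
\textbf{Remark 1.}
Theorem 1 in Drews and Kohler (2022) has the same conclusion for the same
$\lambda_n$ and $t_n$. It assumes $L \geq 2$, $r \geq 2d$, $0<\tau<1/(d+1)$,
\[
\frac{K_n}{n^\kappa} \rightarrow 0, \quad
\frac{K_n}{n^r \log n} \rightarrow \infty
\quad \mbox{and} \quad
L_n \geq (\log n)^{10L+10} \cdot K_n^{3/2}.
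\]
For large $n$ this gives $n^2 \leq K_n \leq n^\kappa$ and
$L_n \geq K_n^{3/2} \geq n \cdot K_n$. So (\ref{cond}) holds with $\delta=1$,
and their theorem is a special case of Theorem \ref{th1}.

\medskip
\noindent
\textbf{Remark 2.}
Condition (\ref{cond}) allows any polynomial degree of over-parametrization,
but does not require it. The lower bound on $K_n$ in Drews and Kohler (2022)
ensures that certain weight vectors of vanishing probability occur in the
initialization. The subnetworks used below occur with a fixed positive
probability.

\section{Proofs}
\label{se4}

\subsection{Auxiliary results}
\label{se4sub1}

From now on the assumptions of Theorem \ref{th1} are in force. Let $\Theta_n$
be the box of all $\theta \in \R^p$ whose components are bounded in absolute
value by $2n^\tau$ at level $0$ and by $(\log n)^3$ at the other levels. We
will see that the iterates stay in the deterministic set
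\[
\W_n=\left\{(\ba,\bv) \, : \, \|\ba\| \leq (\log n)^3, \
\bv \in \Theta_n^{K_n}\right\}
\]
on the event
\[
A_n=\Big\{\frac{1}{n}\sum_{i=1}^n Y_i^2 \leq (\log n)^3\Big\}.
\]
All bounds on derivatives which we need follow from the first lemma.

\begin{lemma}
\label{le1}
For fixed multi-indices $\mu$ and $\nu$ we have, uniformly in
$\theta \in \Theta_n$ and $x \in Q_n$,
\[
|\partial_\theta^\mu \phi_\theta(x)| \lesssim 1
\quad \mbox{and} \quad
|\partial_x^\nu \phi_\theta(x)| \lesssim n^{\tau |\nu|}.
\]
\end{lemma}

\noindent
\textbf{Proof.}
Let $z \in \R^r$ be the vector of the arguments of $\sigma$ in (\ref{first}),
and let $\theta'$ be the vector of the weights of levels $1,\dots,L-1$.
Regard the $\phi_i^{(l)}$ as functions of $(z,\theta')$, and let $\A$ be the
set of all polynomials in these functions and in the components of $\theta'$.
Since $\sigma'=\sigma(1-\sigma)$, the chain rule and induction on $l$ show
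that the first order partial derivatives of $\phi_i^{(l)}$ belong to $\A$. By
the product rule, $\A$ is closed under differentiation. As
$0 \leq \phi_i^{(l)} \leq 1$, every fixed element of $\A$, and thus every
fixed partial derivative of $\phi_1^{(L)}$ with respect to $(z,\theta')$, is
$\lesssim 1$ in absolute value for $\theta \in \Theta_n$. It remains to note
that $z$ is linear in the weights of level $0$, with coefficients bounded by
$\max\{\alpha_n,1\}$, and affine in $x$, with coefficients bounded by
$2n^\tau$.
\hfill $\Box$

\medskip
The next three lemmas deal with optimization, approximation and
generalization.

\begin{lemma}
\label{le2}
There are deterministic numbers $0 \leq D_n \lesssim 1$ such that for large
$n$ we have on $A_n$ that $\bw^{(t_n)} \in \W_n$ and, for every
$\ba^* \in \R^{K_n}$,
\[
\sqrt{F_n(\bw^{(t_n)})}
\leq
\sqrt{F_n(\ba^*,\bv^{(0)})}+D_n \cdot \|\ba^*\|
+\sqrt{\frac{F_n(\bw^{(0)})}{2 c_2 c_4 \log n}}.
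\]
\end{lemma}

\noindent
\textbf{Proof.}
Let $n$ be large and suppose that $A_n$ occurs. The \textit{first step} is
the bound
\begin{equation}
\label{smooth}
\|\nabla F_n(\bw)\| \leq L_n
\quad \mbox{and} \quad
\|\nabla^2 F_n(\bw)\| \leq L_n
\qquad (\bw \in \W_n).
\end{equation}
Let $\bw \in \W_n$ and $x \in Q_n$, and abbreviate $f=f_\bw(x)$. Then
$|f| \leq \sqrt{K_n} \cdot \|\ba\| \lesssim \sqrt{K_n}$. The $K_n$ summands
of $f$ depend on disjoint groups of $p+1$ weights. Hence $\nabla_\bw f$ and
$\nabla_\bw^2 f$ have at most $(p+1)^2K_n$ nonzero entries, each of absolute
value $\lesssim 1$ by Lemma \ref{le1}, and so their norms are
$\lesssim \sqrt{K_n}$. The gradient and the Hessian of $|f-y|^2$, namely
\[
2(f-y) \cdot \nabla_\bw f
\quad \mbox{and} \quad
2 \, \nabla_\bw f \, (\nabla_\bw f)^T+2(f-y) \cdot \nabla_\bw^2 f,
\]
therefore have norms $\lesssim K_n \cdot (1+|y|)$. Those of the penalty have
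norms $\lesssim \sqrt{K_n}$, and $\frac{1}{n}\sum_{i=1}^n |Y_i| \lesssim 1$
on $A_n$. So both norms in (\ref{smooth}) are $\lesssim K_n$, and
(\ref{smooth}) follows from $L_n \geq n^\delta K_n$.

In the \textit{second step} we prove by induction that
\begin{equation}
\label{descent}
F_n(\bw^{(s+1)}) \leq F_n(\bw^{(s)})
-\frac{\lambda_n}{2} \cdot \|\nabla F_n(\bw^{(s)})\|^2
\qquad (0 \leq s<t_n).
\end{equation}
Let $0 \leq t \leq t_n$ and assume (\ref{descent}) for all $s<t$. Summation
and $F_n \geq 0$ give
\begin{equation}
\label{sum}
\lambda_n \sum_{s<t} \|\nabla F_n(\bw^{(s)})\|^2 \leq 2F_n(\bw^{(0)}).
\end{equation}
We have $F_n(\bw^{(0)}) \leq \frac{1}{n}\sum_{i=1}^n Y_i^2 \leq (\log n)^3$
and $\lambda_nt_n \leq 2c_4 \log n$, so by the Cauchy--Schwarz inequality
\begin{equation}
\label{move}
\|\bw^{(t)}-\bw^{(0)}\|^2
\leq t \cdot \lambda_n^2 \sum_{s<t} \|\nabla F_n(\bw^{(s)})\|^2
\leq 4c_4 \cdot (\log n)^4.
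\end{equation}
In view of the range of the initial weights, $\W_n$ thus contains the closed
ball of radius one around $\bw^{(t)}$. If $t<t_n$, this ball contains
$\bw^{(t+1)}$ by the first bound in (\ref{smooth}). Taylor's formula and the
second bound yield
\[
F_n(\bw^{(t+1)}) \leq F_n(\bw^{(t)})
-\Big(\lambda_n-\frac{L_n\lambda_n^2}{2}\Big) \cdot
\|\nabla F_n(\bw^{(t)})\|^2,
\]
which is (\ref{descent}) for $s=t$. This completes the induction and shows
that (\ref{sum}), (\ref{move}) and $\bw^{(t)} \in \W_n$ hold for all
$t \leq t_n$.

The \textit{third step} is the comparison with $\ba^*$. By (\ref{sum}) and
$\lambda_nt_n \geq c_4 \log n$, some $s<t_n$ satisfies
$\|\nabla F_n(\bw^{(s)})\|^2 \leq 2F_n(\bw^{(0)})/(c_4 \log n)$. Since
$\ba \mapsto F_n(\ba,\bv^{(s)})-c_2\|\ba\|^2$ is convex and
$F_n(\bw^{(s)}) \geq F_n(\bw^{(t_n)})$, we obtain
\begin{align}
F_n(\ba^*,\bv^{(s)})
&\geq F_n(\bw^{(s)})-\|\nabla F_n(\bw^{(s)})\| \cdot \|\ba^*-\ba^{(s)}\|
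+c_2 \cdot \|\ba^*-\ba^{(s)}\|^2
\nonumber\\
&\geq F_n(\bw^{(s)})-\frac{\|\nabla F_n(\bw^{(s)})\|^2}{4c_2}
\; \geq \; F_n(\bw^{(t_n)})-\frac{F_n(\bw^{(0)})}{2c_2c_4 \log n}.
\label{compare}
\end{align}
Lemma \ref{le1}, the mean value theorem on $\Theta_n$, the Cauchy--Schwarz
inequality and (\ref{move}) imply
\[
\sup_{x \in Q_n} |f_{(\ba^*,\bv^{(s)})}(x)-f_{(\ba^*,\bv^{(0)})}(x)|
\lesssim \|\ba^*\| \cdot \|\bv^{(s)}-\bv^{(0)}\|
\lesssim \|\ba^*\|.
\]
Now $\sqrt{F_n(\bw)}$ is the Euclidean norm of the vector with components
$n^{-1/2}(f_\bw(X_i)-Y_i)1_{Q_n}(X_i)$ and $\sqrt{c_2} \, a_k$. So the
triangle inequality gives
$\sqrt{F_n(\ba^*,\bv^{(s)})} \leq \sqrt{F_n(\ba^*,\bv^{(0)})}+D_n\|\ba^*\|$
with $D_n \lesssim 1$. Together with (\ref{compare}) this proves the lemma.
\hfill $\Box$

\begin{lemma}
\label{le3}
For every $\epsilon>0$ there is a bounded measurable function
$h:[-1,1]^p \rightarrow \R$, not depending on $n$, such that
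\[
g_n(x)=\frac{1}{K_n}\sum_{k=1}^{K_n} h(U_k) \cdot \phi_{S_nU_k}(x)
\]
satisfies
\[
\limsup_{n \rightarrow \infty}
\EXP \int |g_n(x)-m(x)|^2 \, \PROB_X(dx) \leq \epsilon.
\]
\end{lemma}

\noindent
\textbf{Proof.}
For $u \in [-1,1]^p$ put
$z_u(x)=\sum_{j=1}^d u_{1,j}^{(0)}x^{(j)}+u_{1,0}^{(0)}$ and
$H_u=\{x \in \Rd : z_u(x)>0\}$. Let $G$ be the set of all $u \in [-1,1]^p$
with
\[
|u_{1,1}^{(l)}-1|+\Big|u_{1,0}^{(l)}+\frac{1}{2}\Big|
+\sum_{j=2}^r |u_{1,j}^{(l)}| \leq \frac{1}{4}
\qquad (l=1,\dots,L-1).
\]
The event $\{U \in G\}$ has positive probability. It is independent of the
components of $U$ of level $0$, which determine $H_U$.

In the \textit{first step} we check that for every $x \in \Rd$
\begin{equation}
\label{limit}
\phi_{S_nU}(x) \rightarrow 1_{H_U}(x)
\quad \mbox{almost surely on } \{U \in G\}.
\end{equation}
Consider the subnetwork with weights $S_nU$. Almost surely $z_U(x) \neq 0$,
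and then $\phi_1^{(1)}(x)=\sigma(n^\tau z_U(x)) \rightarrow 1_{H_U}(x)$.
If $U \in G$, then (\ref{upper}) and $0 \leq \phi_j^{(l)} \leq 1$ give
\[
\phi_1^{(l+1)}(x)
=\sigma\Big(20d(\log n)^2 \cdot
\Big(\phi_1^{(l)}(x)-\frac{1}{2}+\rho_{n,l}\Big)\Big)
\quad \mbox{with } |\rho_{n,l}| \leq \frac{1}{4}.
\]
So if $\phi_1^{(l)}(x)$ tends to $0$ or to $1$, then $\phi_1^{(l+1)}(x)$ has
the same limit, and (\ref{limit}) follows.

In the \textit{second step} we consider the linear space $\G$ of all
functions
\begin{equation}
\label{mix}
g(x)=\EXP\{h(U) \cdot 1_{H_U}(x)\},
\end{equation}
where $h$ is bounded, measurable and zero outside $G$, and prove that it is
dense in $L_2(\PROB_X)$. Let $q \in L_2(\PROB_X)$ be orthogonal to $\G$, and
define a finite signed measure by $\eta(B)=\int_B q \, d\PROB_X$. For
$h(u)=1_G(u) \cdot \eta(H_u)$, Fubini's theorem and independence give
\[
0=\int q \cdot g \, d\PROB_X
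=\EXP\{h(U) \cdot \eta(H_U)\}
=\PROB\{U \in G\} \cdot \EXP\{\eta(H_U)^2\}.
\]
Hence
\[
\eta(\{x : \omega^Tx>b\})=0
\]
for Lebesgue almost all $(\omega,b) \in [-1,1]^{d+1}$, and by scaling for
almost all $(\omega,b) \in \R^{d+1}$. The left-hand side is right continuous
in $b$, so for almost every $\omega$ it vanishes for all $b$. For these
$\omega$ the image of $\eta$ under $x \mapsto \omega^Tx$ is the zero measure,
and therefore $\int e^{i\omega^Tx} \, \eta(dx)=0$. By continuity this holds
for all $\omega$. A finite signed measure is determined by its Fourier
transform, so $\eta=0$, that is, $q=0$ in $L_2(\PROB_X)$.

In the \textit{third step} we use $m \in L_2(\PROB_X)$ to choose $h$ and $g$
as in (\ref{mix}) with $\int |g-m|^2 \, d\PROB_X \leq \epsilon$. For fixed
$x$, $g_n(x)$ is an average of $K_n$ independent and identically distributed
random variables. Splitting into variance and squared bias, we get from
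(\ref{limit}) and dominated convergence
\[
\EXP |g_n(x)-g(x)|^2
\leq \frac{\|h\|_\infty^2}{K_n}
+\Big|\EXP\big\{h(U) \cdot (\phi_{S_nU}(x)-1_{H_U}(x))\big\}\Big|^2
\rightarrow 0.
\]
The left-hand side is at most $4\|h\|_\infty^2$, so its integral with respect
to $\PROB_X$ tends to zero as well. The triangle inequality finishes the
proof.
\hfill $\Box$

\begin{lemma}
\label{le4}
Put $\ell_\bw(x,y)=|T_{\beta_n}f_\bw(x)-T_{\beta_n}y|^2 \cdot 1_{Q_n}(x)$ and
\[
\Delta_n=\sup_{\bw \in \W_n}
\Big|\EXP \, \ell_\bw(X,Y)-\frac{1}{n}\sum_{i=1}^n \ell_\bw(X_i,Y_i)\Big|.
\]
Then $\EXP \Delta_n \rightarrow 0$ $(n \rightarrow \infty)$.
\end{lemma}

\noindent
\textbf{Proof.}
The supremum is measurable by continuity in $\bw$. Fix
$\gamma \in (\tau,1/d)$ and $J \in \N$ with
$(\gamma-\tau) J \geq \kappa+1$. By Lemma \ref{le1} and $K_n \leq n^\kappa$,
\begin{equation}
\label{deriv}
|\partial_x^\nu f_\bw(x)| \lesssim n^{\kappa+\tau J}
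\qquad (\bw \in \W_n, \ x \in Q_n, \ |\nu| \leq J).
\end{equation}
The grid $\Gamma_n=Q_n \cap n^{-\gamma}\mathbb{Z}^d$ has
$\lesssim n^{\gamma d}$ points. Put two elements of $\W_n$ into the same
class if they have the same list of integers
\[
\lfloor n \cdot \partial_x^\nu f_\bw(\xi) \rfloor
\qquad (\xi \in \Gamma_n, \ |\nu|<J).
\]
By (\ref{deriv}) these integers are bounded in absolute value by a fixed
power of $n$. Hence the number $N_n$ of classes satisfies
$\log(2N_n) \lesssim n^{\gamma d}$.

Let $\bw$ and $\bar{\bw}$ be in the same class and let $x \in Q_n$. Expand
$f_\bw-f_{\bar{\bw}}$ around a point $\xi \in \Gamma_n$ with
$\|x-\xi\| \leq \sqrt{d} \cdot n^{-\gamma}$. Its derivatives of order less
than $J$ at $\xi$ are at most $1/n$ in absolute value, and (\ref{deriv})
bounds the Taylor remainder. Thus
\[
|\ell_\bw(x,y)-\ell_{\bar{\bw}}(x,y)|
\leq 4\beta_n \cdot |f_\bw(x)-f_{\bar{\bw}}(x)|
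\lesssim \frac{1}{n}+n^{\kappa+\tau J-\gamma J}
\lesssim \frac{1}{n}.
\]
For $x \notin Q_n$ both losses vanish. So, up to an error $\lesssim 1/n$,
$\Delta_n$ is a maximum over one fixed representative of each class.

For any $N$ measurable functions $\ell_1,\dots,\ell_N$ with values in
$[0,B]$, Hoeffding's bound (cf., e.g., Chapter 2 in Devroye and Lugosi
(2001)) states that
\[
\EXP \max_{j \leq N}
\Big|\EXP \, \ell_j(X,Y)-\frac{1}{n}\sum_{i=1}^n \ell_j(X_i,Y_i)\Big|
\leq B \cdot \sqrt{\frac{\log(2N)}{2n}}.
\]
With $B=4\beta_n^2$ and $N=N_n$ we get
$\EXP \Delta_n \lesssim n^{(\gamma d-1)/2}+n^{-1}$, and the lemma follows
from $\gamma d<1$.
\hfill $\Box$

\subsection{Proof of Theorem \ref{th1}}

The \textit{first step} concerns the training error. Let $\epsilon>0$, take
$h$ and $g_n$ from Lemma \ref{le3}, and put
$\ba^*=(h(U_1),\dots,h(U_{K_n}))/K_n$. Then
\[
f_{(\ba^*,\bv^{(0)})}=g_n
\quad \mbox{and} \quad
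\|\ba^*\| \leq \frac{\|h\|_\infty}{\sqrt{K_n}}.
\]
Since $g_n$ is independent of the data, (\ref{risk}) gives
\[
\EXP F_n(\ba^*,\bv^{(0)})
\leq R^*+\EXP \int |g_n(x)-m(x)|^2 \, \PROB_X(dx)
+\frac{c_2\|h\|_\infty^2}{K_n}.
\]
By Lemma \ref{le2}, Minkowski's inequality and
$\EXP F_n(\bw^{(0)}) \leq \EXP Y^2$, we have for large $n$
\[
\sqrt{\EXP\{F_n(\bw^{(t_n)}) \cdot 1_{A_n}\}}
\leq \sqrt{\EXP F_n(\ba^*,\bv^{(0)})}
+\frac{D_n\|h\|_\infty}{\sqrt{K_n}}
+\sqrt{\frac{\EXP Y^2}{2c_2c_4 \log n}}.
\]
The last two terms tend to zero, because $D_n \lesssim 1$ and
$K_n \geq n^\delta$. By Lemma \ref{le3} the upper limit of the first term is
at most $\sqrt{R^*+\epsilon}$. As $\epsilon$ was arbitrary,
\begin{equation}
\label{train}
\limsup_{n \rightarrow \infty}
\EXP\{F_n(\bw^{(t_n)}) \cdot 1_{A_n}\} \leq R^*.
\end{equation}

In the \textit{second step} we pass from the training error to the risk. With
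$Z_n=(T_{\beta_n}Y) \cdot 1_{Q_n}(X)$ we have
\[
|m_n(X)-Z_n|^2=\ell_{\bw^{(t_n)}}(X,Y) \leq 4\beta_n^2.
\]
Truncation does not increase distances, so
$\frac{1}{n}\sum_{i=1}^n \ell_\bw(X_i,Y_i) \leq F_n(\bw)$ for all $\bw$. For
large $n$, Lemma \ref{le2} gives $\bw^{(t_n)} \in \W_n$ on $A_n$.
Conditioning on the data and the initial weights, we therefore get
\[
\EXP |m_n(X)-Z_n|^2
\leq \EXP\{F_n(\bw^{(t_n)}) \cdot 1_{A_n}\}+\EXP \Delta_n
+4\beta_n^2 \cdot \PROB(A_n^c).
\]
By Markov's inequality the last term is at most
$4c_3^2 \cdot \EXP Y^2/\log n$. Hence (\ref{train}) and Lemma \ref{le4} show
that $\limsup_{n \rightarrow \infty} \EXP |m_n(X)-Z_n|^2 \leq R^*$.

Finally, $Z_n \rightarrow Y$ and $|Z_n-Y| \leq |Y|$, so
$\EXP |Z_n-Y|^2 \rightarrow 0$ by dominated convergence. Minkowski's
inequality now yields
\[
\limsup_{n \rightarrow \infty} \EXP |m_n(X)-Y|^2 \leq R^*,
\]
which by (\ref{risk}) is the statement of Theorem \ref{th1}.
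\hfill $\Box$

\end{document}
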